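\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bd}{{\boldsymbol{\cdot}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\title[Vanishing cycles on log regular schemes]{The de~Rham-Witt complex
and vanishing cycles on log regular schemes}
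\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a log regular scheme of mixed characteristic with
$F$-finite special fiber, the sheaf of $p$-adic vanishing cycles modulo
$p^v$ is the Frobenius fixed part of the absolute de~Rham-Witt complex
with log poles. No roots of unity are required, and $p$ may be $2$. For
log smooth schemes over an arbitrary discrete valuation ring of mixed
characteristic, containing $\sqrt{-1}$ if $p=2$, we prove the same
result, give an explicit finite level of the complex that detects the
vanishing cycles, and prove Galois descent along cyclotomic extensions.
This confirms two expectations of Geisser and Hesselholt.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime number, and let $(X,M_X)$ be a noetherian log regular
scheme over $\Z_{(p)}$; see~\cite{kato,niziol}. In the diagram
$$Y \xrightarrow{\ i\ } X \xleftarrow{\ j\ } U$$
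the closed subscheme $Y$ is cut out by $p$, and $U$ is the locus where
the log structure is trivial. We always assume that $p$ is invertible on
$U$. Smooth, semistable and, more generally, log smooth schemes over a
discrete valuation ring of mixed characteristic are examples. So is
every regular scheme with a normal crossings divisor whose support
contains $Y$, whatever the multiplicities of the components of $Y$.

The absolute de~Rham-Witt complex $W_\bd\Omega^*_{(X,M_X)}$ of
Hesselholt and Madsen~\cite{hm1,hm2} has a Frobenius $F$, which fixes
the forms $d\log a_1\dots d\log a_q$. Geisser and Hesselholt~\cite{gh}
identified the fixed part modulo $p^v$ with the sheaf of $p$-adic
vanishing cycles. They assume that $p$ is odd, that $X$ is smooth over a
henselian discrete valuation ring with perfect residue field, and, if
$v>1$, that the quotient field $K$ contains $\mu_{p^v}$. They expected
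the last hypothesis to be superfluous, and they expected the sheaves
involved to descend along $K(\mu_{p^v})/K$. We prove both statements,
in a wider setting.

\begin{bigthm}\label{main}Assume one of the following.

{\rm(i)} The Frobenius of $Y$ is a finite map.

{\rm(ii)} $X$ is log smooth over a discrete valuation ring
$\mathcal{O}_K$ of mixed characteristic with arbitrary residue field,
and $\sqrt{-1}\in K$ if $p=2$.

\noindent Then, for all $q\geqslant0$ and $v\geqslant1$, the rule
$\{a_1,\dots,a_q\}\mapsto d\log a_1\dots d\log a_q$ defines an exact
sequence of \'etale pro-sheaves on $Y$
$$0\to i^*R^qj_*\mu_{p^v}^{\otimes q}\to
i^*W_\bd\Omega^q_{(X,M_X)}/p^v\xrightarrow{1-F}
i^*W_\bd\Omega^q_{(X,M_X)}/p^v\to0.$$
\end{bigthm}

Case~(i) contains the theorem of~\cite{gh}. It involves no base ring and
no restriction on $p$. In case~(ii), let $K'=K(\mu_{p^v})$, let $X'$ be
the normalization of $X$ in $U\otimes_KK'$, and let $g\colon Y'\to Y$ be
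the map of special fibers. If $X$ is smooth, then $X'$ is simply the
base change of $X$ to the normalization of $\mathcal{O}_K$ in $K'$.

\begin{bigthm}\label{descent}In case~{\rm(ii)}, the natural maps
$$\begin{aligned}
i^*W_\bd\Omega^q_{(X,M_X)}/p^v&\to
\big(g_*i'^*W_\bd\Omega^q_{(X',M_{X'})}/p^v\big)^{\operatorname{Gal}(K'/K)},\\
i^*R^qj_*\mu_{p^v}^{\otimes q}&\to
\big(g_*i'^*R^qj'_*\mu_{p^v}^{\otimes q}\big)^{\operatorname{Gal}(K'/K)}
\end{aligned}$$
are isomorphisms of pro-sheaves and of sheaves, respectively.
\end{bigthm}

The condition at $p=2$ cannot be dropped from Thm.~\ref{descent}; see
Remark~\ref{sharp}. The injectivity in Thm.~\ref{main} has the following
effective form.

\begin{bigthm}\label{level}Let $e$ be the largest multiplicity of an
irreducible component of $Y$, and let $c$ be an integer with
$p^c>p^ve$. Assume~{\rm(ii)}, or assume~{\rm(i)} and $v=1$. Then
$$i^*R^qj_*\mu_{p^v}^{\otimes q}\to i^*W_n\Omega^q_{(X,M_X)}/p^v$$
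is injective for all $n\geqslant vc$.
\end{bigthm}

For $v=1$ the condition reads $p^{n-1}>e$, and injectivity can fail when
$p^{n-1}=e$. In the smooth case, \cite[Remark~2.1.6]{gh} gives the
sufficient condition $p^{n-1}>pe/(p-1)$. We do not know the best level
for $v>1$. We also do not know whether Thm.~\ref{main} holds when
neither~(i) nor~(ii) is satisfied.

The proof in~\cite{gh} matches a filtration of the de~Rham-Witt complex
with the filtration of the vanishing cycles computed by Bloch and
Kato~\cite{blochkato}. It passes from $p$ to $p^v$ by a flatness
property, which is where the roots of unity are used. We argue
differently. In Sect.~\ref{local} we find generators of the complex
modulo $p$ at a strict local ring of $X$. In Sect.~\ref{galois} we map
the complex to the Galois cohomology of the generic fiber with
coefficients in subquotients of Fontaine's ring, and we show that the
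generators form a basis. This determines the failure of flatness: it is
caused by multiplication by $d\log\zeta_p$. The kernel of this
multiplication can be complicated, and we do not compute it. Instead we
show in Sect.~\ref{vanishing} that $1-F$ is an epimorphism on
\emph{every} tower of coherent sheaves with a Frobenius. This proves
case~(i). The remaining statements are proved in Sect.~\ref{cyclotomic}.

Over a perfectoid field, Bhatt, Morrow and Scholze~\cite[Sect.~11]{bms}
recovered the relative de~Rham-Witt complex from the cohomology of the
generic fiber, and Aoki~\cite{aoki} treated the semistable case.
Morrow~\cite{morrow} deduced an analogue of the theorem of~\cite{gh} for
smooth formal schemes over such a base. We take from~\cite{bms} the use
of a Bockstein as the differential, and from~\cite{morrow} the use of an
Artin-Schreier sequence of towers. Our coefficient modules are modeled
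on Hesselholt's description of the Tate module of $W_n\Omega^1$ over an
algebraically closed field~\cite{h1}. The $\delta$-ring calculation in
Sect.~\ref{galois} is close in spirit to~\cite{liuwang}.
Thm.~\ref{descent} is patterned on Kahn's theorem for
fields~\cite[Thm.~1(1)]{kahn}. The generation of the vanishing cycles by
symbols is due to Bloch and Kato, Hyodo, and Saito and
Sato~\cite{blochkato,hyodo,saitosato} for smooth, semistable, and log
smooth families, respectively. We derive the version that we need along
the way.

A \emph{tower} is an inverse system indexed by the positive integers.
Its structure maps are denoted by $R$, and $1-F$ is the map of
pro-objects represented by $R-F$.

\section{Log regular local rings}\label{local}

\subsection{}\label{defs}Since $p=2$ is allowed, we state our
conventions. Let $A$ be a $\Z_{(p)}$-algebra with a pre-log structure
$\alpha\colon M\to A$. A Witt complex over $(A,M)$ is a tower of
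anticommutative graded $W_n(A)$-algebras $E_n^*$ with derivations $d$,
ring maps $F$, additive maps $V$, and monoid maps
$d\log\colon M\to E_n^1$. All of these commute with $R$, the maps $F$
and $V$ extend those of Witt vectors, and, with $\eta=[-1]d[-1]$,
$$\begin{gathered}
FV=p,\quad xV(y)=V(F(x)y),\quad FdV=d+\eta,\quad dd=\eta d,\\
Fd[a]=[a]^{p-1}d[a],\quad d[\alpha(x)]=[\alpha(x)]d\log x,\\
Fd\log x=d\log x,\quad dd\log x=0,\quad(d\log x)^2=\eta\,d\log x.
\end{gathered}$$
One has $2\eta=0$ and $Vd=pdV$. For odd $p$ this is the definition
of~\cite{hm1,gh}, and for trivial $M$ it is that of~\cite{costeanu,h2}.

The initial Witt complex $W_\bd\Omega^*_{(A,M)}$ is obtained from
$W_\bd\Omega^*_A$ as follows. Adjoin symbols $d\log x$, additive in $x$,
and extend $F$, $V$ and $d$ linearly over them. Then divide by the span
of the elements $V^s(r\omega)$ and $dV^s(r\omega)$, where $r$ is
$d[\alpha(x)]-[\alpha(x)]d\log x$ or $(d\log x-\eta)d\log x$. The result
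depends only on the associated log structure and commutes with filtered
colimits. It inherits two properties from~\cite[Thms.~B and~C]{h2}: it
is generated by $W_n(A)$, $dW_n(A)$ and $d\log M$, and for an \'etale
map $A\to B$ it satisfies base change along $W_n(A)\to W_n(B)$.

Let $\Fil^s$ be the sum of the images of $V^s$ and $dV^s$. For fixed $k$
the quotients $W_{s+k}\Omega^*/\Fil^s$ form a Witt complex, and hence
$W_n\Omega^*/\Fil^s=W_s\Omega^*$. The ring $W_1\Omega^*$ is a quotient
of the log de~Rham complex. In particular $\eta\in\Fil^1$.

\subsection{}\label{admissible}We call $(A,M)$ \emph{admissible} if it
is log regular, $A$ is strictly henselian of residue characteristic $p$,
$p\in M$, and the Frobenius of $A/p$ is finite. Put
$U_A=\Spec A[M^{-1}]$. Then $A$ is a normal domain and
$M=A\cap\mathcal{O}(U_A)^*$~\cite[Thms.~4.1 and~11.6]{kato}. We
abbreviate $W_n\Omega^q=W_n\Omega^q_{(A,M)}$.

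Choose a splitting $M=A^*\times\bar P$. We write $\bar P$ additively and
denote by $t^b\in A$ the element given by $b\in\bar P$. Thus
$p\in A^*t^m$ for some $m$. The components of the complement of $U_A$
correspond to the facets of $\bar P$, and their valuations $\nu$ cut out
$\bar P$ in $\bar P^\gp$. We put $e(A)=\max_\nu\nu(m)$.

\begin{lemma}\label{prism}There are a map
$P=\bar P\times\Z^r\to M$ extending the inclusion of $\bar P$, a
noetherian $(p,t^m)$-adically complete $\delta$-ring $S$, and an element
$f=p-ut^m$ with $u\in S^*$, with the following properties. The ring $S$
is flat and adically formally \'etale over $\Z[P]$, with
$\delta(t^b)=0$. The ring $T=S/p$ is relatively perfect over $\Fp[P]$.
The quotient $S/f$ is the $p$-adic completion $\hat A$, and
$\delta(f)\equiv1$ modulo $(p,f^p)$.
\end{lemma}

\begin{proof}Let the elements $x_i\in A$ lift a regular system of
parameters of $A/(t^b:b\neq0)$. Send a basis of $\Z^r$ to the units
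$1+x_i$ and to lifts of a $p$-basis of the residue field $k$.
By~\cite[Thm.~3.2]{kato}, the completion of $A$ at its maximal ideal is
$C[[\bar P]][[x]]/(\theta)$, where $C$ is a Cohen ring containing these
lifts and $\theta$ has constant term $p$. The relation $p\in A^*t^m$ is
given by a power series with the same constant term, so this series also
generates $(\theta)$. Hence the completion of $A/p$ is
$k[[\bar P]][[x]]/(t^m)$, which is flat and relatively perfect over
$\Fp[P]/(t^m)$. The same then holds for $A/p$, because its relative
Frobenius is a map of finite modules.

A flat and relatively perfect map has vanishing cotangent
complex~\cite[Lemma~6.5.13]{gabberramero}. So $A/p$ lifts uniquely to a
complete flat $\Z[P]$-algebra $S$. By formal \'etaleness there are a
Frobenius lift $\varphi$ of $S$ with $\varphi(t^b)=t^{pb}$ and a
surjection $S\to\hat A$. The kernel of the latter contains an element
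$f$ as stated. The map $S/f\to\hat A$ is bijective modulo $p$, and hence
bijective. Finally
$\delta(f)\equiv\delta(p)+t^{pm}\delta(-u)$ modulo $p$.
\end{proof}

Thus $(S,(f))$ is a bounded prism in the sense of~\cite{bs}. We put
$L=P^\gp$ and let $t_i$ be the monomials given by an ordered basis of
$L$.

The ring $A^t=A\otimes_{\Z[\bar P]}\Z[\frac1{p-1}\bar P]$ is again
admissible, with $e(A^t)=(p-1)e(A)$. It contains a $(p-1)$th root of
$-p$ and therefore a primitive $p$th root of unity. Over $U_A$ it is
Galois of degree prime to $p$, and $W_n\Omega^q$ is the group of
invariants in the de~Rham-Witt complex of $A^t$ by Prop.~\ref{tame}.

\subsection{}\label{modp}Suppose that $\mu_p\subset A$, and put
$e'=pe(A)/(p-1)$. Then $m=(p-1)\varpi$ with $\varpi\in\bar P$. As $T$ is
strictly henselian, we have $f=\pi^{p-1}$ in $T$ for some
$\pi\in T^*t^\varpi$.

Let $\Omega^q=T[1/\pi]\otimes\bigwedge^qL$, with basis $d\log t_I$
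indexed by increasing sequences $I$, and let $\varphi$ act on the
coefficients. The \emph{order} $\ord y$ of an element of
$T_\perf[1/\pi]\otimes\bigwedge^qL$ is the supremum of the
$a\in\Z[1/p]$ such that its coefficients lie in $\pi^{pa}T_\perf$. For a
subgroup $H$ and an interval $J$ we denote the corresponding subquotient
by $H_J$. For instance, $H_{(a,b]}=H_{>a}/H_{>b}$.

Since $T_\perf=T\otimes_{\Fp[P]}\Fp[P[1/p]]$, the group
$\Omega^q_{\geqslant a}$ is spanned over $T^p$ by the $t^bd\log t_I$
with $\nu(b)\geqslant a\nu(p\varpi)$ for all $\nu$. Hence \emph{on
$\Omega^q$ the order takes a discrete set of values, and none of these
lies in $(-1/e',0)$ or in $(1-1/e',1)$.}

The $T^p$-module $\Omega^*$ is graded by $L/p$, and the part of degree
zero is $\varphi(\Omega^*)$. On the part of degree $\bar b$ the log
de~Rham differential $d$ is $\bar b\wedge-$. For every $\bar b\neq0$
choose an index $i$ at which its coordinate is non-zero, and take the
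forms of degree $\bar b$ that do not involve $d\log t_i$. Let $N^*$ be
the sum of these modules. Then
\begin{equation}\label{cartier}
\Omega^q=\varphi(\Omega^q)\oplus N^q\oplus dN^{q-1}.
\end{equation}
The summands are stable under $\pi^{\pm p}$. The order of an element is
the minimum of the orders of its components, and $d$ preserves the order
on $N^*$.

Let $\lambda\colon S\to W(\hat A)$ be the $\delta$-map lifting the
projection. Then $\lambda(t^b)=[t^b]$ and $\lambda(f)=V(w)$. The first
Witt component of $w$ is $\delta(f)$, so $w\equiv1$ modulo $p$ and the
image of $V$. For $y=\sum y_Id\log t_I\in\Omega^q_{\geqslant0}$ we
define elements of $W_n\Omega^q/p$ by
$$\beta_0(y)=\sum\lambda(y_I)d\log t_I,\qquad
\beta_{s+1}(y)=V(w\beta_s(y)).$$
The projection formula gives
\begin{equation}\label{shift}
\beta_{s+1}(\varphi y)=\beta_s(fy).
\end{equation}
We write $d'=d+\eta$, so that $Fd'V=d'$.

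\begin{lemma}\label{generators}The maps $\beta_0$, $\beta_s$ and
$d'\beta_s$ induce a surjection
$$\Omega^q_{[0,1-p^{-n})}\oplus\bigoplus_{0<s<n}
(N^q\oplus N^{q-1})_{[0,1-p^{s-n})}\to W_n\Omega^q/p.$$
\end{lemma}

\begin{proof}If $\ord y\geqslant1-p^{-k}$ with $k\geqslant1$, then
$y=fy'$ with $\ord\varphi y'\geqslant1-p^{1-k}$. By~(\ref{shift}) and
induction, $\beta_s(y)$ is in the image of $V^{s+k}$. So the map is well
defined, and $[t^b]=0$ if $\ord t^b\geqslant1$.

Let $J^{a,s}\subset W_n\Omega^q/p$ be spanned by all $V^k([t^b]\omega)$
and $dV^k([t^b]\omega)$ such that $(\ord t^b,k)\geqslant(a,s)$ in the
lexicographic order. This is a finite filtration, with $J^{0,0}$ the
whole group and $J^{1,0}=0$. Modulo $p$ we have $Vd=0$ and
$$[t^b]V\omega=V([t^{pb}]\omega),\qquad
[t^b]dV\omega=dV([t^{pb}]\omega)-V([t^{pb}]d\log t^b\cdot\omega),$$
and also $ddV\omega=dV(\eta\omega)$. Therefore, for
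$\ord t^b\geqslant a$, the classes of $V^s([t^b]\omega)$ and
$dV^s([t^b]\omega)$ in $J^{a,s}/J^{a,s+1}$ depend only on the image of
$\omega$ in $W_1\Omega^*/p$. There $w=1$ and $\eta=0$, and the
$d\log t_I$ generate. So $J^{a,s}/J^{a,s+1}$ is spanned by the
$\beta_s(y)$ and $d'\beta_s(y)$ with $\ord y\geqslant a$.

If $s=0$, then $d'\beta_0(y)\equiv\beta_0(dy)$ in this quotient. If
$s>0$, then $\beta_s(dy)\equiv V^sd\beta_0(y)=0$. Moreover, if
$\ord\varphi y\geqslant a$ and $a<1$, then $\ord fy>a$, and so
$\beta_s(\varphi y)\equiv0$ by~(\ref{shift}). The same holds for
$d'\beta_s$. Now apply~(\ref{cartier}).
\end{proof}

\begin{addendum}\label{refined}Every element of $J^{a,s}$ has a preimage
whose $k$th component has order at least $a$ for all $k$, and order
greater than $a$ for $k<s$. If $\ord y\geqslant a$, then
$d'(w\beta_0(y))\equiv\beta_0(dy)$ modulo $J^{a,1}$.
\end{addendum}

\begin{proof}Both statements follow from the description of the graded
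pieces just given.
\end{proof}

\section{Galois cohomology}\label{galois}

\subsection{}\label{witt}Let $A$ be admissible, let $G=\pi_1(U_A)$, and
let $\bar A$ be the normalization of $A$ in the universal cover of
$U_A$. The rings $A\otimes_{\Z[P]}\Z[p^{-l}P]$ are local and log
regular, and hence normal domains. We embed their union $A_\infty$ in
$\bar A$. Its $p$-adic completion is the quotient by $f$ of the
perfection of $S$, and so it is perfectoid~\cite[Thm.~3.10]{bs}.

We use three standard results.

\emph{Log purity}~\cite[Sect.~7]{illusie}. On a log regular scheme over
$\Q$, finite \'etale covers of the locus of triviality extend to Kummer
\'etale covers. The higher direct images of $\Fp$ from that locus are
the exterior powers of $M^\gp/\mathcal{O}^*\otimes\Fp(-1)$.

\emph{Almost purity}~\cite{scholze,kedlayaliu}. Let $B$ be a normal
domain, henselian along $p\neq0$, with perfectoid $p$-adic completion.
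The normalization of $B$ in a finite \'etale $B[1/p]$-algebra has
perfectoid completion and is almost finite \'etale over $B$.

\emph{Tilting}~\cite[Thm.~2.2.7]{cs}. For such a ring $B$, the \'etale
cohomology of $B[1/p]$ with coefficients in $\Fp$ agrees with that of
the generic fiber of the tilt.

By log purity, $\bar A[1/p]$ is ind-finite \'etale over the ring
obtained from $A_\infty[1/p]$ by adjoining the prime-to-$p$ roots of the
monomials. Hence the completion of $\bar A$ is perfectoid, and the
higher cohomology of $\operatorname{Gal}(\bar A/A_\infty)$ with
coefficients in a discrete semilinear $\bar A$-module is almost zero.

Let $A^\flat$ be the tilt of this completion, let $\A=W(A^\flat)$, and
let $\varepsilon\in A^\flat$ generate $\Z_p(1)$. Put
$$\tau_n=[\varepsilon]^{1/p^n}-1,\qquad\tau=\tau_0,\qquad
\xi_n=\tau/\tau_n,\qquad\xi=\xi_1.$$
The ring $A^\flat$ is local and integrally closed in $A^\flat[1/\tau]$.
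By log purity and tilting, the universal cover of $U_A$ has the same
$\Fp$-cohomology as $A^\flat[1/\tau]$. This vanishes in degree one by
construction, and in higher degrees by Artin-Schreier theory. Thus
$H^q(G,\Z/p^v(q))=H^q(U_A,\mu_{p^v}^{\otimes q})$, and $1-\varphi$ is
surjective on $A^\flat[1/\tau]$ with kernel $\Fp$.

Fontaine's map lifts to a $\delta$-map
$\theta\colon\A\to W(\hat{\bar A})$. It identifies $\A/\xi_n$ with
$W_n(\hat{\bar A})$ and carries $\varphi$ to $F$ and $\xi\varphi^{-1}$
to $V$~\cite[Sect.~3]{bms}. We consider the $p$-torsion free $G$-modules
$$\cF_n=\tau_n^{-1}\A/\xi_n\A,$$
with maps $R,F\colon\cF_{n+1}\to\cF_n$ induced by the inclusion and by
$\varphi$. For fixed $v$ put
$$E^q=H^q(G,\A/(\tau,p^v)(q)),\qquad H_n^q=H^q(G,\cF_n/p^v(q)),$$
and let $E_n^q\subset H_n^q$ be the image of $E^q$.

Let $F$ and $V$ act on $E^*$ through $\varphi$ and $\xi\varphi^{-1}$.
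This makes sense because $\xi$ is $G$-invariant modulo $\tau$. Let
$d\colon E^q\to E^{q+1}$ be the Bockstein of $\A/\tau^2$, where
$\tau\A/\tau^2$ is identified with $\A/\tau(1)$ by
$\tau\mapsto\varepsilon$. Let $d\log\colon M\to E^1$ be the Kummer map.

\begin{prop}\label{wittcomplex}The kernel of $E^q\to E_n^q$ is
$V^nE^q+dV^nE^{q-1}$, and the groups $E_n^q$ form a Witt complex over
$(A,M)$.
\end{prop}

\begin{proof}All coefficient modules are taken modulo $p^v$. Since $V^n$
maps $\A/\tau$ isomorphically onto $\xi_n\A/\tau$, the kernel of
$E^q\to H^q(G,\A/\xi_n(q))$ is $V^nE^q$. Multiplication by
$\tau\otimes\varepsilon^{-1}$ identifies the inclusion
$\A/\xi_n(q)\subset\cF_n(q)$ with
$$\tau\A/\tau\xi_n(q-1)\subset\xi_n\A/\tau\xi_n(q-1),$$
whose cokernel is $\xi_n\A/\tau(q-1)$. Hence the kernel of
$H^q(G,\A/\xi_n(q))\to H_n^q$ is the image of $dV^nE^{q-1}$. This proves
the first statement.

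The Bockstein $d$ is a derivation and kills Kummer classes. The
relations $FV=p$, $xV(y)=V(F(x)y)$ and $Fd\log x=d\log x$ are clear, and
$(d\log x)^2=d\log(-1)\,d\log x$ holds already for symbols. If
$x^\flat\in A^\flat$ is a system of roots of $x\in M$, then $[x^\flat]$
is invariant modulo $\tau$, and $d[x^\flat]=[x^\flat]d\log x$. The ring
$W_n(A)\subset\A/\xi_n$ is spanned by the $V^s[x]$ with $x\in A^*$, so
it maps to $E_n^0$.

Let $\chi$ be the cyclotomic character. The class $\eta=d\log(-1)$ is
represented by $g\mapsto\frac12(\chi(g)-1)\otimes\varepsilon$, and
\begin{equation}\label{gtau}
g\tau=\chi(g)\tau u_g,\qquad
u_g\equiv1+\tfrac12(\chi(g)-1)\tau\mod\tau^2.
\end{equation}
Let $x$ be a cochain with values in $\A(q)$ such that
$\partial x=\tau y$. Then $y\otimes\varepsilon$ represents $dx$.
Applying $\partial$ to
$(\tau\otimes\varepsilon^{-1})\cup(y\otimes\varepsilon)=\partial x$ and
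using~(\ref{gtau}) gives $\eta\,dx+ddx=0$. Next,
$$\varphi\big(\tau^{-1}\partial(\xi\varphi^{-1}x)\big)
=y+\varphi(\tau^{-1}\partial\xi)\cup x.$$
The value of $\varphi(\tau^{-1}\partial\xi)$ at $g$ is
$\tau^{-1}(\varphi(u_g)/u_g-1)$, which is congruent to
$\frac12(p-1)(\chi(g)-1)$ modulo $\tau$. So $FdV=d+\eta$. By these
relations and the first statement, all the operators descend to
$E_\bd^*$.

Finally, $\delta(\tau)\equiv\tau$ modulo $\tau^2$, and hence
$\delta(x+\tau y)\equiv\delta(x)+\tau(\varphi(y)-x^{p-1}y)$. For
$x\in(\A/\tau)^G$ this gives $Fdx=x^{p-1}dx+d\delta(x)$, a formula
familiar from~\cite{h2}. Given $a\in A$, choose such an $x$ with image
$[a]$ in $W_{n+1}(\hat{\bar A})$. Then $\delta(x)$ vanishes in $E_n^0$,
and therefore $Fd[a]=[a]^{p-1}d[a]$.
\end{proof}

We obtain natural maps
\begin{equation}\label{comparison}
W_n\Omega^q/p^v\to E_n^q\subset H_n^q.
\end{equation}

\subsection{}\label{cech}Suppose that $\mu_p\subset A$. We compute the
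cohomology of the modules $A^\flat[1/\tau]_{(a,a+1]}$, where the
subscript refers to the filtration by the $\tau^aA^\flat$.

Consider bounded prisms $(D,I)$ with a map $\hat A\to D/I$. Call a
monoid map $P\to D$ a \emph{lift} if it lifts $P\to\hat A\to D/I$ and
$\delta$ vanishes on its image. By Lemma~\ref{prism}, a lift extends
uniquely to a map of prisms $S\to D$ over $\hat A$. Let $S^j$ be the
initial such prism equipped with $j+1$ lifts and with compatible ratios
$L\to1+I$ between them on which $\delta$ vanishes. It is the prismatic
envelope of the augmentation ideal of the completed group ring $S[L^j]$.
By~\cite[Prop.~3.13]{bs}, this envelope exists, is completely flat over
$S$, and commutes with base change.

The $S^j$ form a cosimplicial ring. We put $T^\bullet=S^\bullet/p$,
denote its differential by $\partial$, and view $T^j$ as a $T$-algebra
through the first lift. Let $z_i\in S^1$ be the ratio of the two lifts
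of $t_i$, and let $X_i=(z_i-1)/f$.

\begin{lemma}\label{hodgetate}We have
$T^\bullet/f=A/p\otimes C^\bullet$, where $C^\bullet$ is a cosimplicial
$\Fp$-algebra whose cohomology is the exterior algebra on the $X_i$. The
Frobenius kills the augmentation ideal of $C^j$.
\end{lemma}

\begin{proof}The ideal $(t^m)$ is stable under $\delta$, and $f\equiv p$
modulo this ideal. By base change we obtain the stated decomposition
with $C^j=\Z_p[L^j]\{\frac{z-1}p\}/p$. The complex
$\Fp[L]\otimes C^\bullet$ is a \v{C}ech-Alexander complex for the
Hodge-Tate cohomology of the torus $\Fp[L]$ over the prism $(\Z_p,(p))$.
By~\cite[Thm.~6.3]{bs} its cohomology ring is $\Omega^*_{\Fp[L]}$, with
$d\log t_i$ represented by $X_i$.

For the last statement let $X=(z-1)/p$. Then $\varphi(X)\in(pX)$. The
formula $\delta(py)=\varphi(y)-p^{p-1}y^p$ shows by induction that
$\varphi$ maps the ideal $(X,\dots,\delta^kX)$ into $p$ times itself.
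\end{proof}

\begin{lemma}\label{kummer}There are cocycles $c_i\in\pi^{-1}T^1$ with
$c_i^p=c_i$ and $c_i\equiv(z_i-1)/\pi^p$ modulo $T^1$.
\end{lemma}

\begin{proof}We drop the index. Apply $\delta$ to $fX=z-1$. As
$\delta(z-1)\equiv z-1$ modulo $(z-1)^2$, Lemma~\ref{prism} gives
$X^p\equiv fX$ modulo $f^2T^1$. So $y=X/\pi=(z-1)/\pi^p$ satisfies
$y^p-y\in T^1$. This element lies in the augmentation ideal, so it is
topologically nilpotent by Lemma~\ref{hodgetate}. Let
$c=\lim_ky^{p^k}$. Since $X$ is a cocycle modulo $\pi$, we have
$\partial c\in T^2$. This element is fixed by the Frobenius and lies in
the augmentation ideal. Hence it is zero.
\end{proof}

Define $\gamma\colon\Omega^q\to T^q[1/\pi]$ by
$\gamma(x\,d\log t_I)=x\cup c_{i_1}\cup\dots\cup c_{i_q}$. It commutes
with $\varphi$ and therefore extends to the perfections.

The two images in $T^1$ of an element of $T^p$ agree modulo $f^p$. Also
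$z^b\equiv1+\pi^p\sum b_ic_i$ modulo $\pi^pT^1$, where the $b_i$ are the
coordinates of $b$. So for $x\in t^bT^p$ we have
$\partial x\equiv\gamma(\pi^pdx)$ modulo $t^b\pi^pT^1$. Raising this to
the power $p^k$, we find that for $x\in\Omega^0$ with
$\varphi^kx\in\pi^jT$,
\begin{equation}\label{leading}
\partial\varphi^kx\equiv\gamma\varphi^k(\pi^pdx)
\mod\pi^{j+p^{k+1}}T^1.
\end{equation}

Let $\Sigma$ be the transitive profinite $G$-set of $A$-algebra maps
$A_\infty\to\bar A$. A point of $\Sigma$ gives a lift $P\to\A$ by
Teichm\"uller representatives, and two points have a ratio
$L\to\Z_p(1)$. Thus $S^\bullet$ maps to the cosimplicial ring of
continuous equivariant functions $\Sigma^{\bullet+1}\to\A$.

At each point of $\Sigma$ we have $\xi=fu'$ with $u'$ a unit. Both
$\delta(\xi)$ and $\delta(f)$ are $1$ modulo $(p,\tau_1)$. Hence
$u'^p=(\tau/\pi^p)^{p-1}$ is $1$ modulo $\tau_1$ in $A^\flat$. We can
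therefore choose $\var\epsilon$ so that, at one point of $\Sigma$ and
hence at all of them,
\begin{equation}\label{taupi}
\tau/\pi^p\in1+\pi A^\flat.
\end{equation}
We use $\varepsilon$ to trivialize $\Z/p(1)$. At a pair of points where
$z_i=\varepsilon^k$, we have $(z_i-1)/\pi^p\equiv k$ modulo $\pi$. So
\emph{$c_i$ maps to the Kummer cocycle of $t_i$.}

\begin{lemma}\label{almost}For $a\in\Z[1/p]$, the complex
$T^\bullet_\perf[1/\pi]_{(a,a+1]}$ computes the cohomology of $G$ with
coefficients in $A^\flat[1/\tau]_{(a,a+1]}$.
\end{lemma}

\begin{proof}In a perfect prism, $\delta$ vanishes exactly on the
Teichm\"uller representatives. By the equivalence between perfect prisms
and perfectoid rings, $T^j_\perf/f$ is therefore the reduction modulo
$p$ of the initial perfectoid ring under the group ring
$B=A_\infty[(L[1/p]/L)^j]$.

Let $\mathcal{C}$ be the $G$-module of locally constant functions
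$\Sigma^{j+1}\to\bar A$. Then $\mathcal{C}^G$ is the normalization of
$B$ in $B[1/p]$, and by almost purity its completion is perfectoid.
After inverting $p$, both perfectoid rings become the initial perfectoid
Tate $\Q_p$-algebra that receives a map from $B$ with power-bounded
image. So they are almost isomorphic. By Shapiro's lemma and almost
purity, the higher cohomology of $\mathcal{C}$ is almost zero. Hence
$T^j_\perf/f\to R\Gamma(G,\mathcal{C}/p)$ is an almost isomorphism.

This map is the reduction modulo $f=\pi^{p-1}$ of a $T_\perf$-linear map
to the continuous cohomology of the functions
$\Sigma^{j+1}\to A^\flat$. So the reduction modulo $\pi^p$ is an almost
isomorphism as well. Tensoring with the flat module
$\bigcup_{a'>a}\pi^{pa'}T_\perf$ turns it into an isomorphism. The lemma
follows, because the functions on $\Sigma^{\bullet+1}$ with values in a
discrete $G$-module form a resolution of that module.
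\end{proof}

\begin{prop}\label{window}For $a\in\Z[1/p]$ there is an isomorphism
$$\Omega^q_{(a,a+1]}\oplus\bigoplus_{s>0}
(N^q\oplus N^{q-1})_{(p^sa,p^sa+1]}\xrightarrow{\sim}
H^q(G,A^\flat[1/\tau]_{(a,a+1]}).$$
On the three kinds of summands it takes $y$ to the class of $\gamma(y)$,
of $\gamma(\pi^p\varphi^{-s}(y/\pi^p))$, and of
$\partial\gamma(\varphi^{-s}(y/\pi^p))$, respectively.
\end{prop}

\begin{proof}Fix $l\geqslant1$. By~(\ref{cartier}),
$$\Omega^q=\varphi^l(\Omega^q)\oplus\bigoplus_{0\leqslant k<l}
\big(\varphi^k(N^q)\oplus\varphi^k(dN^{q-1})\big).$$
Define a differential $D$ by $D\varphi^k(y)=\varphi^k(\pi^pdy)$ for
$y\in N^*$ and $k<l$, and by zero on the other summands. It maps
$\varphi^k(N^*)$ bijectively onto $\varphi^k(dN^*)$. Define
$\Psi\colon\Omega^q\to T^q[1/\pi]$ by $\Psi=\gamma$ on
$\varphi^l(\Omega^*)$ and on $\varphi^k(N^*)$, and by
$\Psi D=\partial\gamma$ on $\varphi^k(N^*)$.

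Filter the source by $\Fil^j=\pi^{j+q}T\otimes\bigwedge^qL$ and the
target by $\Fil^j=\pi^jT^q$. By~(\ref{leading}), $\Psi$ is filtered.
Moreover, $\partial\Psi-\Psi D$ vanishes except on
$\varphi^l(\Omega^*)$, where it raises the filtration by at least
$p^{l+1}-1$.

The differential $D$ vanishes on the graded pieces. Multiplication by
$t^{j\varpi}$ identifies the $j$th graded piece of the target with
$T/\pi\otimes C^\bullet$, and $\pi c_i\equiv X_i$ modulo $\pi$. So by
Lemma~\ref{hodgetate}, $\gamma$ is a quasi-isomorphism on graded pieces.
By~(\ref{leading}) and the relations of the exterior algebra, $\Psi$
induces the same map as $\gamma$ on their cohomology. It follows that
$\Psi$ induces a quasi-isomorphism on $\Fil^j/\Fil^{j+p^{l+1}-1}$ for
all $j$.

Now take $j=p^{l+1}a+2$ and pass to the colimit over large $l$ along
$\varphi$, which commutes with $D$ and $\Psi$. The target becomes the
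complex of Lemma~\ref{almost}. The source becomes the sum of
$\Omega^*_{(a,a+1]}$, with zero differential, and the complexes
$$\varphi^{-s}(N^q)_{(a,a+1]}\to\varphi^{-s}(dN^q)_{(a,a+1]},
\qquad s>0.$$
The differential here is induced by a bijection that raises the order by
exactly $p^{-s}$. So its kernel is
$\varphi^{-s}(N^q)_{(a+1-p^{-s},a+1]}$, and its cokernel is identified
with $\varphi^{-s}(N^q)_{(a-p^{-s},a]}$. Writing the elements of these
groups as $\pi^p\varphi^{-s}(y/\pi^p)$ and $\varphi^{-s}(y/\pi^p)$ gives
the statement.
\end{proof}

\subsection{}\label{compare}We now analyze the
maps~(\ref{comparison}). The first assertion below extends the basis
theorem~\cite[Thm.~1.3.5]{gh}.

\begin{prop}\label{basis}Let $\mu_p\subset A$ and $v=1$. Then the map of
Lemma~\ref{generators} is bijective, and $W_n\Omega^q/p\to H_n^q$ is
injective. If $p^c>e'$, then the image of the latter map contains
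$R^c(H^q_{n+c})$.
\end{prop}

\begin{proof}We first show that $\beta_s(y)$ and $d'\beta_s(y)$ map to
the classes in Prop.~\ref{window}. By linearity over the Kummer classes
we may assume that $y\in T$. For each point of $\Sigma$, the composite
of $S\to\A$ with $\theta$ is $\lambda$, and
$V(w\theta(x))=\theta(f\varphi^{-1}x)$. So $\beta_s(y)$ is represented
by $x=\pi^p\varphi^{-s}(y/\pi^p)$, which is invariant modulo $\tau$
by~(\ref{leading}). By~(\ref{gtau}), $d'x$ is represented by
$\partial(x/\tau)$. For $s>0$ we have $x/\pi^p\in\pi^{-1}A^\flat$, and
so $x/\tau-x/\pi^p\in A^\flat$ by~(\ref{taupi}). Thus $d'x$ is also
represented by $\partial(x/\pi^p)$.

For $a<-p^{-n}$, the module
$\cF_n/p=\tau^{-p^{-n}}A^\flat/\tau^{1-p^{-n}}A^\flat$ maps to
$A^\flat[1/\tau]_{(a,a+1]}$. We have just seen that the resulting map
from the sum in Lemma~\ref{generators} to the sum in
Prop.~\ref{window} is the evident one on each summand. Since the order
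is discrete, this map is injective for $a$ close to $-p^{-n}$. This
proves the first two assertions.

Let $a$ be slightly smaller than $-p^{-n-c}$, and let $a'=-p^{-n}$. Then
$R^c\colon H^q_{n+c}\to H^q_n$ factors through the map between the
groups of Prop.~\ref{window} for $a$ and for $a'$. Since $e'\geqslant p$,
we have $c\geqslant2$. For $s>n$ this gives $p^s(a-a')\geqslant1$, so
the $s$th summand maps to zero. For $s\leqslant n$ we have
$p^sa>-1/e'$, so the $s$th summand is represented by elements of
non-negative order. Their classes come from the de~Rham-Witt complex.
\end{proof}

From now on $A$ ranges over a set of admissible rings on which $e(A)$ is
bounded. A tower depending on $A$ is \emph{negligible} if it is killed
by a power of $R$ that is independent of $A$ and of the level. The
negligible towers form a Serre subcategory.

\begin{theorem}\label{structure}For all $n$, $q$ and $v$, the map
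$W_n\Omega^q/p^v\to E_n^q$ is an isomorphism, and the tower
$H_\bd^q/E_\bd^q$ is negligible. If $A$ contains a primitive $p$th root
of unity $\zeta$ and $v>1$, then
\begin{equation}\label{torsion}
W_\bd\Omega^{q-1}/p\xrightarrow{d\log\zeta}W_\bd\Omega^q/p^{v-1}
\xrightarrow{p}W_\bd\Omega^q/p^v\to W_\bd\Omega^q/p\to0
\end{equation}
is exact modulo negligible towers.
\end{theorem}

\begin{proof}We first show that $W_\bd\Omega^q/p^v\to H_\bd^q$ is an
isomorphism modulo negligible towers. Both sides for $A$ are the
invariants of a group of order prime to $p$ acting on the two sides for
$A^t$. So we may assume that $\zeta\in A$. The case $v=1$ is
Prop.~\ref{basis}.

For $v>1$, the sequence~(\ref{torsion}) is a complex, and it is exact at
the last two terms. It maps to the exact sequence
$$H^{q-1}(\cF_\bd/p(q))\to H^q(\cF_\bd/p^{v-1}(q))\to
H^q(\cF_\bd/p^v(q))\to H^q(\cF_\bd/p(q))$$
of cohomology groups of $G$, where the first term is mapped by
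$\omega\mapsto\zeta\cup\omega$. The first square commutes, because
$\omega$ lifts modulo $p^v$ and the boundary of $\zeta$ is its Kummer
class. By induction, the first, second and fourth vertical maps are
isomorphisms modulo negligible towers. A diagram chase shows that so is
the third, and that~(\ref{torsion}) is exact.

In particular, the kernel and the cokernel of
$W_\bd\Omega^q/p^v\to E_\bd^q$ are negligible. The cokernel has
surjective structure maps, so it is zero. Hence the map is also
surjective on $\Fil^n$ at every level, and on both sides $\Fil^n$ is the
kernel of the restriction to level $n$. So the kernel has surjective
structure maps too, and it is zero.
\end{proof}

If $\mu_{p^v}\subset A$, then the first map in~(\ref{torsion}) vanishes.
This recovers the flatness statement~\cite[Prop.~1.4.1]{gh} without the
cyclotomic trace.

\section{Frobenius fixed points}\label{vanishing}

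\subsection{}The following lemma takes the place of that flatness. It
requires no Mittag-Leffler condition. The step that solves an equation
from a monic relation is standard; compare the algebraic Frobenius
modules of~\cite{bhattlurie}.

\begin{lemma}\label{AS}Let $B$ be an $\Fp$-algebra that is noetherian
modulo a nilpotent ideal. Let $Z_\bd$ be a tower of noetherian
$B$-modules with Frobenius-semilinear maps $F\colon Z_{n+1}\to Z_n$ that
commute with $R$. Then $1-F$ is an epimorphism on the associated
pro-sheaf on the \'etale site of $\Spec B$.
\end{lemma}

\begin{proof}For an ideal $\mathfrak a$, the tower $\mathfrak aZ_\bd$ is
stable under $F$, and the statement for $\mathfrak aZ_\bd$ and
$Z_\bd/\mathfrak aZ_\bd$ implies the statement for $Z_\bd$. So by
noetherian induction we may assume that $B$ is a noetherian domain and
that the lemma holds for $Z_\bd/g$ for all $g\neq0$.

Fix $n$, let $k$ be the rank of $Z_{n+1}$, and let $m=n+1+k$. It
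suffices to find $g\neq0$ such that, on all stalks, $R^{m-n}(gZ_m)$ lies
in the image of $R-F$. Indeed, the statement for $Z_\bd/g$ at level $m$
then shows that some $Z_{m'}$ maps to zero in $Z_n/(R-F)Z_{n+1}$.

For $y\in Z_m$ put $y_i=F^iR^{k-i}y\in Z_{n+1}$, where
$0\leqslant i\leqslant k$. There is a relation
$gy_l\in\sum_{i<l}By_i$ with $g\neq0$ and $l\leqslant k$, and we can
take the same $g$ for a finite set of generators $y$. Let $B'$ be a
strict henselization of $B$, and let $a\in B'$. Replacing $y$ by $agy$
multiplies $y_i$ by $(ag)^{p^i}$. After this replacement we have a
relation $y_l=\sum_{i<l}b_iy_i$ over $B'$. If $l=0$, then $R^{m-n}y=0$.
Otherwise, since $Fy_i=Ry_{i+1}$,
$$(R-F)\sum_{i<l}a_iy_i=\sum_{i<l}(a_i-a_{i-1}^p-b_ia_{l-1}^p)Ry_i,$$
where $a_{-1}=0$. The coefficients on the right define an \'etale, and
hence surjective, endomorphism of $\mathbb{G}_a^l$. So we can choose the
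$a_i\in B'$ such that the sum equals $Ry_0=R^{m-n}y$.
\end{proof}

Suppose that $X=\Spec B$ has a finitely generated chart and that the
Frobenius of $B/p$ is finite. The kernel of $W(B)/p\to B/p$ has square
zero, and $F$ is the Frobenius of $W(B)/p$. By Sect.~\ref{defs}, the
sheaf $i^*W_n\Omega^q/p$ is associated with a $W(B)/p$-module. This
module is noetherian, since it has a finite filtration whose graded
pieces are quotients of Frobenius pushforwards of modules of log
differentials of $B/p$.

So Lemma~\ref{AS} applies to every tower of submodules that is stable
under $F$. Applied to the whole tower, in which $R$ is surjective, it
shows that $R-F$ is surjective at every level modulo $p$. Hence the same
is true modulo $p^v$.

\subsection{}The complex
$$0\to\Z/p^v\to\cF_{\bd+1}/p^v\xrightarrow{R-F}\cF_\bd/p^v\to0$$
has negligible homology. To see this, we may assume that $v=1$. If
$y\in\tau_n^{-1}A^\flat$, then $y=x-x^p$ with $x\in A^\flat[1/\tau]$.
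The element $\tau_{n+1}x$ is integral over $A^\flat$ and so lies in
$A^\flat$. If $y\in\xi_nA^\flat$, then $x\in\Fp+\xi_nA^\flat$. Thus
$R-F$ is surjective, and $R$ kills the middle homology.

Taking cohomology and using Thm.~\ref{structure}, we get a complex
\begin{equation}\label{middle}
H^q(U_A,\mu_{p^v}^{\otimes q})\to W_\bd\Omega^q/p^v
\xrightarrow{1-F}W_\bd\Omega^q/p^v
\end{equation}
that is exact modulo negligible towers. The first map takes
$\{a_1,\dots,a_q\}$ to $d\log a_1\dots d\log a_q$. If $v=1$ and
$\mu_p\subset A$, then its kernel is negligible, because the preceding
map $1-F$ in the long exact sequence is the one on
$W_\bd\Omega^{q-1}/p$.

\begin{lemma}\label{symbols}The group $H^q(U_A,\mu_{p^v}^{\otimes q})$
is generated by symbols of elements of $M$.
\end{lemma}

\begin{proof}The case $q=0$ is trivial. The class group of a log regular
local ring is that of its monoid, by a theorem of Gabber and Ramero;
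see~\cite[Main Thm.~B]{ishiro}. So $\operatorname{Pic}(U_A)=0$, and the
case $q=1$ follows from Kummer theory. In general, the coefficient
sequence reduces us to $v=1$.

Suppose first that $\mu_p\subset A$. By Lemma~\ref{generators},
multiplication by the $d\log t_I$ with $|I|=q-1$ is a surjection
$\bigoplus_IW_\bd\Omega^1/p\to W_\bd\Omega^q/p$. It commutes with $F$.
By Lemma~\ref{AS}, applied to its kernel, it remains an epimorphism on
the kernels of $1-F$. Therefore
$$H^q(U_A,\mu_p^{\otimes q})=\sum_IH^1(U_A,\mu_p)\cup\{t_I\}.$$
For general $A$, apply this to $A^t$ and average over the Galois group.
The group $L/p$ is the same for $A$ and for $A^t$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main} in case~{\rm(i)}]The strict local
rings of $X$ along $Y$ are admissible, and $e(A)$ is bounded. By
Lemma~\ref{symbols}, the symbol map from $i^*(M_X^\gp)^{\otimes q}$ to
$\mathcal{H}^q_v=i^*R^qj_*\mu_{p^v}^{\otimes q}$ is surjective.
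By~(\ref{middle}), $d\log$ vanishes on its kernel. This defines the
first map of the sequence. We have already proved exactness at the
second and third terms. It remains to prove injectivity at some level,
and this is a local question.

Locally on $X$, extracting $(p-1)$th roots of a chart gives a finite log
regular cover that is \'etale of degree prime to $p$ over $U$. Pullback
to this cover is injective on $\mathcal{H}^q_v$. So we may assume that
$X$ is affine, has a chart, and carries a primitive $p$th root of unity
$\zeta$. We use induction on $v$; the case $v=1$ was noted
after~(\ref{middle}).

Let $\mathcal{K}^q_v$ be the kernel of $1-F$ on the pro-sheaf
$i^*W_\bd\Omega^q/p^v$, and consider the commutative diagram
$$\begin{array}{ccccccc}
\mathcal{H}^{q-1}_1&\xrightarrow{\{\zeta\}}&\mathcal{H}^q_{v-1}&\to&
\mathcal{H}^q_v&\to&\mathcal{H}^q_1\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
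\mathcal{K}^{q-1}_1&\xrightarrow{d\log\zeta}&\mathcal{K}^q_{v-1}&\to&
\mathcal{K}^q_v&\to&\mathcal{K}^q_1.
\end{array}$$
The top row is the coefficient sequence and is exact. Lemma~\ref{AS}
applies to the kernel of the first map in~(\ref{torsion}). Hence
$\mathcal{K}^{q-1}_1$ maps onto the fixed part of the image of that map.
By the exactness of~(\ref{torsion}), the bottom row is then exact at
$\mathcal{K}^q_{v-1}$. The first, second and fourth vertical maps are
isomorphisms by induction. So the third is a monomorphism.
\end{proof}

\section{Cyclotomic extensions}\label{cyclotomic}

\subsection{}Let $A$ be admissible, let $\Delta=G/G'$ be the image of
$G$ in $(\Z/p^v)^*$, and let $A'=\bar A^{G'}$.

\begin{prop}\label{kahn}Suppose that $A'$ is admissible for the log
structure given by the preimage of $U_A$, and that $\sqrt{-1}\in A$ if
$p=2$. Then
$$H^q(U_A,\mu_{p^v}^{\otimes q})\to
H^q(U_{A'},\mu_{p^v}^{\otimes q})^\Delta$$
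is bijective, and
$W_\bd\Omega^q/p^v\to(W_\bd\Omega^q_{(A',M')}/p^v)^\Delta$ has
negligible kernel and cokernel.
\end{prop}

\begin{proof}We may fix the subgroup $\Delta$. It is cyclic, say of
order $k$ with generator $\sigma$. There is an integer $\chi$
representing $\sigma$ such that $\chi^k-1$ is exactly divisible by
$p^v$. Indeed, if $p$ divides $k$, then every representative has this
property; for $p=2$ we use that $\chi\equiv1$ modulo $4$. If $p$ does
not divide $k$, then either $\chi$ or $\chi+p^v$ has it.

Let $\mathcal{I}$ be the $G$-module of functions $\Delta\to\Q_p/\Z_p$.
The endomorphism $\sigma-\chi$ of $\mathcal{I}$ divides $p^v$. It is
surjective, and its kernel is $\Z/p^v(1)$. For a discrete $p$-primary
torsion $G$-module $\mathcal{L}$, put
$$h^i(\mathcal{L})=H^i(G,\cF_\bd\otimes\mathcal{L}(q-1)).$$
We regard this as an ind-object, indexed by the finite submodules of
$\mathcal{L}$, in the category of towers modulo negligible ones. By
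Shapiro's lemma and Thm.~\ref{structure} for $A'$, the object
$h^{q-1}(\mathcal{I})$ is the system of the
$W_\bd\Omega^{q-1}_{(A',M')}/p^l$ with transition maps given by $p$.
Multiplication by $p$ is an epimorphism of this object, and hence so are
$p^v$ and $\sigma-\chi$.

The long exact sequences now identify $h^q(\Z/p^v(1))$ and
$h^q(\mathcal{I}[p^v])$ with the kernels of $\sigma-\chi$ and of $p^v$
on $h^q(\mathcal{I})$. So the first is the kernel of $\sigma-\chi$ on
the second. Twisting by the cyclotomic character identifies
$\mathcal{I}[p^v]$ with the functions $\Delta\to\Z/p^v(1)$. Under this
identification $\Z/p^v(1)$ consists of the constants, and
$\chi^{-1}\sigma$ is translation by a generator. Therefore restriction
identifies $H^q(G,\cF_\bd/p^v(q))$ with
$H^q(G',\cF_\bd/p^v(q))^\Delta$. By Thm.~\ref{structure}, this is the
second assertion.

The first is proved in the same way, with $\Z_p$ in place of $\cF_\bd$.
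Here Lemma~\ref{symbols} shows that
$H^{q-1}(U_{A'},\Q_p/\Z_p(q-1))$ is divisible.
\end{proof}

\begin{prop}\label{effective}If $\mu_{p^v}\subset A$ and $p^c>e'$, then
$H^q(U_A,\mu_{p^v}^{\otimes q})\to W_{vc}\Omega^q/p^v$ is injective.
\end{prop}

\begin{proof}Let $v=1$. We know that the map to $\lim_nW_n\Omega^q/p$ is
injective. So it suffices to show that an element $x=Fx$ of this limit
that vanishes at level $c$ is zero. By Prop.~\ref{basis} we can write
uniquely
$$x=\beta_0(y_0)+\sum_{s>0}\big(\beta_s(y_s)+d'\beta_s(z_s)\big)$$
with $y_0\in\Omega^q_{[0,1)}$, $y_s\in N^q_{[0,1)}$ and
$z_s\in N^{q-1}_{[0,1)}$. The order takes no value in $[1-p^{-c},1)$, so
$y_0=0$. Modulo $p$ we have $FV=0$ and $wV=V$. Hence
$$x=Fx=d'(w\beta_0(z_1))+\sum_{s>0}d'\beta_s(z_{s+1}).$$
Suppose that some $z_s$ is non-zero, and let $a<1$ be the least order of
the $z_s$. By Addendum~\ref{refined}, $y_0\equiv dz_1$ modulo order
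greater than $a$. So $\ord z_1>a$. All components of
$d'(w\beta_0(z_1))$ then have order greater than $a$. Comparing the two
expressions for $x$ gives $\ord(z_s-z_{s+1})>a$ for all $s$, which
contradicts the choice of $a$. So all $z_s$ vanish, and $x=0$.

Let $v>1$, and let $x$ lie in the kernel. By the case $v=1$, it comes
from a class $x'$ with coefficients modulo $p^{v-1}$. The image of $x'$
in $H^q(G,\cF_{vc}/p^{v-1}(q))$ is the boundary of a class
$y\in H^{q-1}(G,\cF_{vc}/p(q))$. By Prop.~\ref{basis} we have
$R^cy=\zeta\cup\omega$ for a de~Rham-Witt form $\omega$. The boundary of
this class is $d\log\zeta\cdot\omega$. It vanishes because $\zeta$ is a
$p^{v-1}$th power. So $x'$ vanishes at level $(v-1)c$, and $x'=0$ by
induction.
\end{proof}

\subsection{}The last two propositions are uniform in $A$. This allows
us to remove the finiteness hypothesis on the residue field.

\begin{proof}[Proof of Thms.~\ref{descent} and~\ref{level}, and of
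Thm.~\ref{main} in case~{\rm(ii)}]In case~(i) with $v=1$,
Thm.~\ref{level} follows from Prop.~\ref{effective} for $A^t$, where
$e'\leqslant pe$.

Assume~(ii), and suppose first that the residue field of
$\mathcal{O}_K$ has a finite $p$-basis. Then~(i) holds as well. The
saturated base change of $X$ to the normalization of $\mathcal{O}_K$ in
$K'$ is log smooth over a log regular base, and hence log
regular~\cite[Thm.~8.2]{kato}. It is normal and finite over $X$, so it
equals $X'$. Thus Prop.~\ref{kahn} applies to all strict local rings of
$X$ along $Y$, and it gives Thm.~\ref{descent}. We have
$e(A')\leqslant(p-1)p^{v-1}e$, so $e'\leqslant p^ve$ for $A'$. The
injectivity in Prop.~\ref{kahn}, together with Prop.~\ref{effective} for
$A'$, gives Thm.~\ref{level}.

In general, $\mathcal{O}_K$ is the filtered union of the discrete
valuation rings $\mathcal{O}_K\cap K_\alpha$. Here $K_\alpha$ runs over
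the finitely generated subfields that contain a fixed uniformizer, and
also $\sqrt{-1}$ if $p=2$. The residue fields of these rings have finite
transcendence degree over $\Fp$, and hence finite $p$-bases. Locally,
$X$ descends to log smooth schemes over them.

So each strict local ring $A$ of $X$ along $Y$ is a filtered colimit of
admissible rings $A_\alpha$ of the kind just treated, with
$e(A_\alpha)\leqslant e$. Likewise $A'$ is the colimit of the
$A'_\alpha$. Apply the preceding results to the set of all the
$A_\alpha$, for all points of $Y$. They say that certain homology groups
vanish, or are killed by a power of $R$ that is independent of $\alpha$
and of the point. Such statements pass to filtered colimits, as do
Lemma~\ref{symbols} and the surjectivity of $R-F$. This completes the
proof.
\end{proof}

\begin{remark}\label{sharp}Let $X=\Spec\Z_2$, $v=2$ and $q=1$. The
element $-4=(1+\sqrt{-1})^4$ has valuation $2$, so it is not a fourth
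power in the maximal unramified extension of $\Q_2$. Hence the second
map of Thm.~\ref{descent} is not injective. By Thm.~\ref{main}, neither
is the first.

Next, let $A$ be an admissible discrete valuation ring with uniformizer
$t$ and $e=p^{n-1}$. Let $b=(p^n-1)/(p-1)$. Since $b$ is prime to $p$
and smaller than $pe/(p-1)$, the unit $1+t^b$ is not a $p$th power. Over
$A^t$ the element $t^b$ has order $1-p^{-n}$, so $[t^b]=0$ in
$W_n(A)/p$ by the proof of Lemma~\ref{generators}. It follows that
$[1+t^b]=1$ in $W_n(A)/p$, and therefore $d\log(1+t^b)=0$ in
$W_n\Omega^1/p$. Thus the inequality $p^{n-1}>e$ in Thm.~\ref{level}
cannot be weakened.
\end{remark}

\appendix

\section{Tame extensions}

\subsection{}We prove the descent statement used in
Sect.~\ref{admissible}. If $p=2$, then $A^t=A$, so we assume that $p$ is
odd. We use the following result, which is obtained
from~\cite[Thm.~B]{hm2} by localization. If $B$ is a $\Z_{(p)}$-algebra,
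then every element of $W_n\Omega^*_{B[x^{\pm1}]}$ is uniquely a finite
sum of terms
$$(\alpha+\alpha'd\log x)[x]^k\qquad\text{and}\qquad
V^s(\alpha[x]^k)+dV^s(\alpha'[x]^k).$$
In the first term $k\in\Z$ and $\alpha,\alpha'\in W_n\Omega^*_B$. In the
second term $0<s<n$, $k$ is prime to $p$, and
$\alpha,\alpha'\in W_{n-s}\Omega^*_B$.

\begin{prop}\label{tame}Let $\Delta$ be the Galois group of $A^t$ over
$A$. Then the map
$W_n\Omega^*_{(A,M)}\to(W_n\Omega^*_{(A^t,M^t)})^\Delta$ is an
isomorphism.
\end{prop}

\begin{proof}For a saturated monoid $Q$ with $Q^\gp$ free, let
$\mathcal{W}(Q)$ be the de~Rham-Witt complex of $(\Z_{(p)}[Q],Q)$. It is
spanned by the elements $V^s([t^b]\alpha)$ and $dV^s([t^b]\alpha)$ with
$b\in Q$ and
$\alpha\in W_\bd\Omega^*_{\Z_{(p)}}\otimes\bigwedge^*Q^\gp$. We give
them the weight $b/p^s$.

For $s=0$ the second kind of element is redundant. For $s>0$ we may
assume that $b\notin pQ^\gp$, since $V([t^{pb}]\alpha)=[t^b]V\alpha$. In
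that case, choose a basis of $Q^\gp$ such that $b$ is a multiple of the
first vector. The relation
$$V^s([t^b]d\log t^b\cdot\alpha)=p^sdV^s([t^b]\alpha)-V^s([t^b]d\alpha)$$
allows us to eliminate the first vector from $\alpha$. By the quoted
result, the weight spaces of $\mathcal{W}(Q^\gp)$ form a direct sum, and
the remaining expressions are unique there. Hence
$\mathcal{W}(Q)\to\mathcal{W}(Q^\gp)$ is injective, and $\mathcal{W}(Q)$
is graded by $Q[1/p]$.

Now take $Q=\bar P\times\Z^{(A^*)}$ and
$Q'=\frac1{p-1}\bar P\times\Z^{(A^*)}$. The map
$\Z_{(p)}[Q^\gp]\to\Z_{(p)}[Q'^\gp]$ is a finite \'etale cover, so
$\mathcal{W}(Q)\to\mathcal{W}(Q')$ is injective. By the description of
the generators, its image is the sum of the weight spaces indexed by
$Q[1/p]$. The projection $\rho$ onto this sum is
$\mathcal{W}(Q)$-linear and commutes with $V$ and $d$.

The map $\Z_{(p)}[Q]\to A$ is surjective, say with kernel $\mathfrak b$,
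and $A^t=\Z_{(p)}[Q']/(\mathfrak b)$. Let $I$ be the kernel of
$\mathcal{W}(Q)\to W_\bd\Omega^*_{(A,M)}$. Let $I'$ be the span of all
$V^s(\omega\omega')$ and $dV^s(\omega\omega')$ with $\omega\in I$ and
$\omega'\in\mathcal{W}(Q')$. Then $I'$ is an ideal, it is stable under
$R$, $F$, $V$ and $d$, and it contains the Witt vectors of the ideal
$(\mathfrak b)$. So it is the kernel of
$\mathcal{W}(Q')\to W_\bd\Omega^*_{(A^t,M^t)}$. Since
$\rho(I')\subset I$, the map $\rho$ induces a retraction of
$W_n\Omega^*_{(A^t,M^t)}$ onto $W_n\Omega^*_{(A,M)}$.

Finally, $\Delta$ acts on the image of each weight space through a
character, and this character is trivial exactly when the weight lies in
$Q[1/p]$. So the retraction is the average over $\Delta$.
\end{proof}

\end{document}
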